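\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\mathrm{vol}}

\title[Elliptic Kato constant and isoperimetry: a short proof]{A short proof of the isoperimetric inequality under a bound on the elliptic Kato constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Impera, Rimoldi and Veronelli proved an isoperimetric inequality, sharp in the limit, on manifolds with Euclidean volume growth whose elliptic Kato constant is less than $\frac1{n-2}$. We give a short proof, based on one application of the Bochner formula and on the chain rule at a contact point. It yields a better constant and works up to the threshold $\frac{n-1}{n-2}$, which is optimal. As an application, the inequality holds under a small asymptotically non-negative Ricci bound and Euclidean volume growth, with no further assumption.
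\end{abstract}

\maketitle

\section{Introduction}

An isoperimetric inequality bounds the volume of a region by the area of its boundary. On a complete Riemannian manifold $(M^n,g)$, its Euclidean form can be written as
\begin{equation}\label{e:sob}
S\left(\int_\Omega h^{\frac n{n-1}}\,d\vol\right)^{\frac{n-1}n}\le \int_\Omega|\nabla h|\,d\vol+\int_{\partial\Omega}h\,d\vol_{n-1}
\end{equation}
for all compact domains $\Omega$ with smooth boundary and all positive smooth functions $h$ on $\Omega$. The choice $h=1$ gives $S\,\mathrm{Vol}(\Omega)^{(n-1)/n}\le\mathrm{Area}(\partial\Omega)$.

X. Cabr\'e \cite{Cab08} obtained the sharp inequality in $\mathbb R^n$ by applying the ABP method to a Neumann problem. S. Brendle \cite{Br} carried this strategy over to manifolds with $\Ric\ge0$ and
\begin{equation}\label{e:avr}
\limsup_{r\to\infty}\frac{\vol(B_r(o))}{r^n}\ge\beta>0
\end{equation}
for some (hence any) $o\in M$, and proved \eqref{e:sob} with the sharp constant $S=n\beta^{1/n}$. See \cite{AFM,BK,Kr} for other approaches.

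\subsection{Isoperimetry under a Kato bound}
Let $\Ric_-$ be the least non-negative function such that $\Ric\ge-\Ric_-\,g$. If $M$ is non-parabolic, with minimal positive Green kernel $G$, its \textsl{elliptic Kato constant} is
\[
k_\infty\doteq\sup_{x\in M}\int_MG(x,y)\,\Ric_-(y)\,d\vol(y).
\]
D. Impera, M. Rimoldi and G. Veronelli \cite[Theorem 1.1]{IRV} proved that, for $n\ge3$, conditions \eqref{e:avr} and $k_\infty<\frac1{n-2}$ imply \eqref{e:sob} with
\begin{equation}\label{e:old}
S=n\beta^{\frac1n}\bigl(1-(n-2)k_\infty\bigr)^{\frac{4(n-1)}{n(n-2)}}.
\end{equation}
The purpose of this note is to give a simpler proof of their theorem, in the following stronger form. Throughout the paper,
\[
\lambda\doteq\frac{n-2}{n-1}.
\]

\begin{theorem}\label{th:main}
Let $(M^n,g)$, $n\ge3$, be a complete non-parabolic Riemannian manifold satisfying \eqref{e:avr}, and assume that $k_\infty<\frac{n-1}{n-2}$. Then \eqref{e:sob} holds with
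\[
S=n\beta^{\frac1n}(1-\lambda k_\infty)^{\frac2\lambda}.
\]
\end{theorem}

This contains \eqref{e:old}. Indeed, Bernoulli's inequality gives $(1-\lambda k_\infty)^{n-1}\ge1-(n-2)k_\infty$, so that for $k_\infty<\frac1{n-2}$
\[
(1-\lambda k_\infty)^{\frac2\lambda}\ge\bigl(1-(n-2)k_\infty\bigr)^{\frac2{n-2}}\ge\bigl(1-(n-2)k_\infty\bigr)^{\frac{4(n-1)}{n(n-2)}}.
\]
The threshold $\frac{n-1}{n-2}$ cannot be raised; see Remark \ref{rmk:sharp}.

\subsection{Manifolds with small Kato constant}
In \cite[Theorem 1.2]{IRV}, inequality \eqref{e:sob} is deduced from \eqref{e:avr} and a small decaying curvature bound in two cases. In the first, $\Ric_-$ decays with order $\alpha>3n$ and a relative volume condition \textbf{(VC)} holds. In the second, $M$ has one end and asymptotically non-negative sectional curvature. The authors ask whether $\alpha>2$ suffices in the first case. The next result covers both cases and answers this question affirmatively.

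\begin{theorem}\label{th:decay}
Given $n\ge3$ and $\beta>0$, there are constants $\tilde b,C_1>0$ with the following property. Let $(M^n,g)$ be complete, satisfy \eqref{e:avr}, and suppose that
\[
\Ric\ge-(n-1)\kappa(d(o,\cdot))\,g,\qquad b_0\doteq\int_0^\infty s\,\kappa(s)\,ds\le\tilde b,
\]
for some $o\in M$ and some non-increasing $\kappa:[0,\infty)\to[0,\infty)$. Then $M$ is non-parabolic, $k_\infty\le C_1b_0<1$, and \eqref{e:sob} holds with $S=n\beta^{1/n}(1-\lambda C_1b_0)^{2/\lambda}$.
\end{theorem}

We only treat small $b_0$, which is the regime where \cite{IRV} asserts an isoperimetric inequality, and we do not revisit the bounds on $k_\infty$ stated there for large curvature. For isoperimetry without smallness, under sectional curvature assumptions, see \cite{IPRV}.

\subsection{The key step: a conformal distance as a cost function}
The proof of \eqref{e:old} in \cite{IRV} starts from the gaugeability of a Schr\"odinger operator \cite{Ca}. Following \cite{CMT}, it then computes the Bakry--\'Emery tensor of a conformal metric. Next, it extends Brendle's argument to weighted manifolds, which requires a matrix Riccati equation for Jacobi fields and the absence of focal points. Finally, the weighted inequality is transferred back to $g$.

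We keep the Neumann problem of Cabr\'e and Brendle and the idea of a conformal change, but we need none of the steps just listed. The conformal metric only supplies the functions with which the Neumann solution is touched. Gradients, Laplacians and volumes remain those of $g$. This leads to the following statement.

\begin{theorem}\label{th:key}
Let $(M^n,g)$, $n\ge3$, be complete and satisfy \eqref{e:avr}. Suppose that there are a constant $a\ge0$ and a function $f\in C^\infty(M)$ with
\begin{equation}\label{e:f}
-a\le f\le0,\qquad \Ric\ge\bigl(\Delta f+\lambda|\nabla f|^2\bigr)g.
\end{equation}
Then \eqref{e:sob} holds with $S=n\beta^{1/n}e^{-2a}$.
\end{theorem}

Since \eqref{e:f} is only an inequality, $f$ can be written down explicitly in terms of a Green potential. The proof of Theorem \ref{th:key} rests on two observations. At a contact point, the differential of the ABP map is the differential of an exponential map composed with a non-negative Hessian. Both factors are then controlled by one scalar inequality for the distance from a \emph{point}.

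Both observations have precedents. The factorization is due to Cabr\'e \cite{Cab97}, who used it for Harnack inequalities; see also \cite{Kim}, and \cite{CMS,Kr} for its counterpart in optimal transport. We avoid the cut locus by the trick of E. Calabi \cite{Cal}. The scalar inequality \eqref{e:concave} is a form of the weighted comparison of W. Wylie and D. Yeroshkin \cite{WY}. It was derived under spectral Ricci bounds, through conformal curvature formulas, by H. Hong and G. Wang \cite[Section 2]{HW}; we obtain it directly from the Bochner formula of $g$. The number $\frac{n-1}{n-2}$ is also the threshold in the spectral volume comparison of G. Antonelli and K. Xu \cite{AX}. What is new here is the combination of these ideas.

\subsection{Structure of the paper}
Theorem \ref{th:key} is proved in Section \ref{sec:key}, and Theorem \ref{th:main} is deduced from it in Section \ref{sec:kato}. Besides elementary facts on the cut locus and on Green kernels, these sections use only the Bochner formula, linear elliptic theory and the area formula. Section \ref{sec:decay} contains the proof of Theorem \ref{th:decay} and is not needed for the main result.

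\subsection*{Convention.}
Manifolds are connected and without boundary. A tilde marks objects of the conformal metric. Everything else, including determinants, refers to $g$.

\section{Proof of Theorem \ref{th:key}}\label{sec:key}

The metric $\tilde g\doteq e^{2f}g$ is complete, and $\tilde d\le d$. Define
\[
c_y(x)\doteq\tfrac12\tilde d(x,y)^2,\qquad E_x(p)\doteq\widetilde{\exp}_x\bigl(e^{-2f(x)}p\bigr),\quad p\in T_xM.
\]
Since $e^{-2f}\nabla$ is the gradient of $\tilde g$, whenever $x$ and $y$ are not $\tilde g$-cut points of each other, $c_y$ is smooth near $x$ and
\begin{equation}\label{e:inverse}
E_x\bigl(-\nabla c_y(x)\bigr)=y.
\end{equation}

We start with the only step involving curvature.

\begin{lemma}\label{lem:comp}
Suppose that $x$ and $y$ are not $\tilde g$-cut points of each other, and let $p=-\nabla c_y(x)$. Then
\[
\Delta c_y(x)\le n,\qquad|\det(dE_x)_p|\le e^{2na}.
\]
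\end{lemma}

\begin{proof}
By continuity we may assume $x\ne y$. By symmetry, it is enough to prove the first inequality for $\Delta c_x(y)$. Let $\rho=\tilde d(x,\cdot)$. Away from $x$ and its cut locus we have $|\nabla\rho|=e^f$. Hence the unit vector $N=e^{-f}\nabla\rho$ satisfies $\Hess\rho\,(N,\cdot)=e^fdf$. Write $f_N=df(N)$. The Cauchy--Schwarz inequality on $N^\perp$ gives
\[
|\Hess\rho|^2\ge e^{2f}\bigl(2|\nabla f|^2-f_N^2\bigr)+\frac{(\Delta\rho-e^ff_N)^2}{n-1}.
\]
The Bochner formula reads
\[
e^{2f}\bigl(\Delta f+2|\nabla f|^2\bigr)=|\Hess\rho|^2+\langle\nabla\Delta\rho,\nabla\rho\rangle+e^{2f}\Ric(N,N).
\]
Since $\Ric(N,N)\ge\Delta f+\lambda f_N^2$ and $1-\lambda=\frac1{n-1}$, we obtain
\begin{equation}\label{e:bochner}
(n-1)\langle\nabla\Delta\rho,\nabla\rho\rangle\le e^{2f}f_N^2-(\Delta\rho-e^ff_N)^2=2\langle\nabla f,\nabla\rho\rangle\Delta\rho-(\Delta\rho)^2.
\end{equation}

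Let $(t,\theta)$ be the polar coordinates of $\tilde g$ at $x$, and denote by a prime the derivative along $\partial_t=e^{-2f}\nabla\rho$. Define $j>0$ and $q$ by
\[
e^{2f}d\vol=j^{n-1}\,dt\,d\theta,\qquad q=e^{2\lambda f}\frac{j'}j.
\]
As $e^{nf}d\vol$ is the volume of $\tilde g$, we have $j(0)=0$ and $j'(0)=e^{-\lambda f(x)}$. Moreover,
\[
\Delta\rho=\operatorname{div}(e^{2f}\partial_t)=(n-1)e^{2f}\frac{j'}j=(n-1)e^{\frac{2f}{n-1}}q.
\]
Thus \eqref{e:bochner} becomes $q'\le-e^{-2\lambda f}q^2$, that is,
\begin{equation}\label{e:concave}
\bigl(e^{2\lambda f}j'\bigr)'=(qj)'\le0.
\end{equation}

Both claims follow from this monotonicity. First, if $q(t)>0$, then $f\le0$ and \eqref{e:concave} give $j'(s)\ge q(t)j(t)$ for $s\le t$. Integrating, we find $tq(t)\le1$. Hence in every case $\rho\Delta\rho\le n-1$, and $\Delta c_x=\rho\Delta\rho+e^{2f}\le n$.

Second, $e^{2\lambda f}j'\le e^{\lambda f(x)}$, so that $j(t)\le e^{\lambda(f(x)+2a)}t$. In the coordinates $p=e^{2f(x)}t\theta$, the Lebesgue measure of $(T_xM,g)$ is $e^{nf(x)}t^{n-1}dt\,d\theta$. Therefore
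\[
|\det(dE_x)_p|=\frac{e^{-2f(y)}j^{n-1}}{e^{nf(x)}t^{n-1}}\le e^{-2f(y)-2f(x)+2(n-2)a}\le e^{2na}.\qedhere
\]
\end{proof}

Now fix $\Omega$ and $h$. We may suppose that $\Omega$ is connected, because $t\mapsto t^{(n-1)/n}$ is subadditive. Define $A>0$ by
\[
A\int_\Omega h^{\frac n{n-1}}\,d\vol=\int_\Omega|\nabla h|\,d\vol+\int_{\partial\Omega}h\,d\vol_{n-1}.
\]
This is the compatibility condition for the Neumann problem
\[
\begin{cases}
\operatorname{div}(h\nabla u)=Ah^{\frac n{n-1}}-|\nabla h|&\text{in }\Omega,\\
\partial_\nu u=1&\text{on }\partial\Omega,
\end{cases}
\]
where $\nu$ is the outer unit normal. The right-hand side is Lipschitz, so there is a solution $u$ of class $C^2$ up to the boundary; see \cite[Section 6.7]{GT}. Expanding the divergence shows that
\begin{equation}\label{e:lap}
\Delta u\le Ah^{\frac1{n-1}}\qquad\text{wherever }|\nabla u|\le1.
\end{equation}
For $r>0$ consider the $C^1$ map
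\[
\Phi_r:\Omega\to M,\qquad\Phi_r(x)=E_x\bigl(r\nabla u(x)\bigr).
\]

\begin{proposition}\label{prop:contact}
If $\max_\Omega d(\cdot,y)<r$, then $y=\Phi_r(x)$ for some $x\in\Omega$ such that
\begin{equation}\label{e:jac}
|\det d\Phi_r(x)|\le e^{2na}\Bigl(1+\frac{rA}n\,h(x)^{\frac1{n-1}}\Bigr)^n.
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ minimize $ru+c_y$ on $\Omega$. Since $\tilde d\le d$, the Lipschitz constant of $c_y$ on $\Omega$ is less than $r$. As $\partial_\nu(ru)=r$, the point $x$ is interior.

Let $(y_s)_{0\le s\le1}$ be a minimizing $\tilde g$-geodesic from $x$ to $y$, with constant speed, and fix $s\in(0,1)$. Then $x$ and $y_s$ are not cut points of each other. The triangle and Cauchy--Schwarz inequalities give
\[
c_y\le\frac{c_{y_s}}s+\frac{c_y(y_s)}{1-s},
\]
with equality at $x$. So $x$ also minimizes $F\doteq sru+c_{y_s}$, which is $C^2$ near $x$. Consequently $\nabla F(x)=0$ and $\Hess F(x)\ge0$. Set $p\doteq sr\nabla u(x)=-\nabla c_{y_s}(x)$. Then $\Phi_{sr}(x)=y_s$ by \eqref{e:inverse}. Also $|\nabla u(x)|<1$, because $|p|=e^{f(x)}\tilde d(x,y_s)<sr$.

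For $z$ near $x$ we have
\[
\Phi_{sr}(z)=E_z\bigl(-\nabla c_{y_s}(z)+\nabla F(z)\bigr),\qquad E_z\bigl(-\nabla c_{y_s}(z)\bigr)\equiv y_s.
\]
Differentiate both identities at $z=x$, where $\nabla F$ vanishes, and subtract. The result is
\[
d\Phi_{sr}(x)=(dE_x)_p\circ\Hess F(x).
\]
By Lemma \ref{lem:comp}, the arithmetic-geometric mean inequality and \eqref{e:lap},
\[
|\det d\Phi_{sr}(x)|\le e^{2na}\Bigl(\frac{\Delta F(x)}n\Bigr)^n\le e^{2na}\Bigl(1+\frac{srA}n\,h(x)^{\frac1{n-1}}\Bigr)^n.
\]
Letting $s\to1$ gives $\Phi_r(x)=y$ and \eqref{e:jac}.
\end{proof}

Fix $o\in\Omega$ and $r>\operatorname{diam}\Omega$. By the proposition, $\Phi_r$ maps the compact set where \eqref{e:jac} holds onto a set containing $B_{r-\operatorname{diam}\Omega}(o)$. The area formula yields
\[
\vol\bigl(B_{r-\operatorname{diam}\Omega}(o)\bigr)\le e^{2na}\int_\Omega\Bigl(1+\frac{rA}n\,h^{\frac1{n-1}}\Bigr)^nd\vol.
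\]
Dividing by $r^n$ and using \eqref{e:avr}, we get
\[
\beta\le e^{2na}\Bigl(\frac An\Bigr)^n\int_\Omega h^{\frac n{n-1}}\,d\vol.
\]
By the definition of $A$, this is \eqref{e:sob} with $S=n\beta^{1/n}e^{-2a}$. Theorem \ref{th:key} is proved.

\section{The Green potential and the proof of Theorem \ref{th:main}}\label{sec:kato}

Write $GV(x)=\int_MG(x,y)V(y)\,d\vol(y)$. Since $\Ric_-$ is continuous but need not be smooth, we first approximate it from above.

\begin{lemma}\label{lem:smooth}
For every $\varepsilon>0$ there is a smooth $V\ge\Ric_-$ with $GV\le k_\infty+\varepsilon$.
\end{lemma}

\begin{proof}
Let $\{\chi_i\}_{i\ge1}$ be a locally finite smooth partition of unity with non-empty compact supports. Since $G$ is the increasing limit of Dirichlet Green kernels, the maximum principle gives $m_i\doteq\sup_MG\chi_i=\max_{\operatorname{supp}\chi_i}G\chi_i<\infty$. Choose smooth functions $V_i$ with $0\le V_i-\Ric_-\le\varepsilon2^{-i}/m_i$ on $\operatorname{supp}\chi_i$, and set $V=\sum_i\chi_iV_i$.
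\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:main})]
Take $k\in(k_\infty,1/\lambda)$ and a smooth $V\ge\Ric_-$ with $GV\le k$. The bounded function $GV$ solves $-\Delta GV=V$, so it is smooth. Set
\[
\varphi\doteq1-\lambda k+\lambda\,GV,\qquad f\doteq\frac{\log\varphi}\lambda.
\]
Then $0<1-\lambda k\le\varphi\le1$ and
\[
\Delta f+\lambda|\nabla f|^2=\frac{\Delta\varphi}{\lambda\varphi}=-\frac V\varphi\le-\Ric_-.
\]
Thus \eqref{e:f} holds with $e^{-a}=(1-\lambda k)^{1/\lambda}$. Apply Theorem \ref{th:key} and let $k\downarrow k_\infty$.
\end{proof}

\begin{remark}\label{rmk:sharp}
The threshold is optimal. On $\mathbb R\times\mathbb S^{n-1}$ consider the metric $dt^2+\eta(t)^2g_{\mathbb S^{n-1}}$, where $\eta$ is smooth and convex, $\eta=1$ for $t\le0$, and $\eta'=1$ for $t\ge\varepsilon$. One end is Euclidean, so \eqref{e:avr} holds. The other end is a cylinder, so \eqref{e:sob} fails for every $S>0$. Since $0\le\eta'\le1$, we have $\Ric_-=(n-1)\eta''/\eta$, and
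\[
v(t)=(n-1)\int_t^\infty\eta(s)^{1-n}\int_{-\infty}^s\eta''\eta^{n-2}\,d\tau\,ds
\]
is a non-constant positive solution of $-\Delta v=\Ric_-$. Hence the manifold is non-parabolic and
\[
k_\infty\le\sup v\le(n-1)(1+\varepsilon)^{n-2}\Bigl(\varepsilon+\frac1{n-2}\Bigr).
\]
The right-hand side tends to $\frac{n-1}{n-2}$ as $\varepsilon\to0$.
\end{remark}

\section{Decaying Ricci curvature and the proof of Theorem \ref{th:decay}}\label{sec:decay}

We show that a definite proportion of the geodesics issuing from any point are rays. As in the classical argument of Yau and Croke \cite{Yau,Cr}, this gives a rough isoperimetric inequality, which is enough to bound $G$. The proof of Lemma \ref{lem:rays} is in the spirit of the integral comparison estimates of \cite{PW}.

Assume the hypotheses of Theorem \ref{th:decay} with $b_0\le1$. Write $|y|=d(o,y)$, and let $C$ denote constants depending only on $n$. Since $\kappa$ is non-increasing, $\kappa(s)\le2/s^2$. In the polar coordinates of $g$ at a point $x$, write $d\vol=j^{n-1}dt\,d\theta$. Before the cut time $\tau(\theta)$, the standard Riccati inequality reads
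\begin{equation}\label{e:riccati}
j''\le\kappa(|y|)\,j,\qquad j(0)=0,\quad j'(0)=1,\qquad y=\exp_x(t\theta).
\end{equation}

\begin{lemma}\label{lem:riesz}
For every $x\in M$,
\[
\int_M\kappa(|y|)\bigl(d(x,y)^{2-n}+|y|^{2-n}\bigr)\,d\vol(y)\le Cb_0.
\]
\end{lemma}

\begin{proof}
We claim that $\vol(B_r(x))\le Cr^n$ for all $x$ and $r$. For $x=o$, Gronwall's lemma and \eqref{e:riccati} give $j\le e^{b_0}t$. If $r>|x|/2$, we use $B_r(x)\subset B_{3r}(o)$. If $r\le|x|/2$, then $\Ric\ge-2(n-1)r^{-2}g$ on $B_r(x)$, and Bishop's theorem applies.

The function $P(s)=\kappa(s)s^{2-n}$ is non-increasing. By the claim and the layer-cake formula,
\[
\int_MP(d(x,y))\,d\vol(y)\le C\int_0^\infty P(s)s^{n-1}ds=Cb_0
\]
for every $x$, including $x=o$. Finally, $\kappa(|y|)d(x,y)^{2-n}\le P(|y|)+P(d(x,y))$.
\end{proof}

\begin{lemma}\label{lem:rays}
For every $x\in M$, the set $\mathcal R_x=\{\theta:\tau(\theta)=\infty\}$ has spherical measure $|\mathcal R_x|\ge n\beta-Cb_0$.
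\end{lemma}

\begin{proof}
Let $t<\tau(\theta)$, $y=\exp_x(t\theta)\ne o$ and $\ell=\min\{t,|y|/2\}$. On the final segment of length $\ell$ of the geodesic from $x$ to $y$, we have $\kappa(|\cdot|)\le2/\ell^2$. Riccati comparison on this segment gives $j'(t)/j(t)\le C/\ell$. Write $j'_+=\max\{j',0\}$. By \eqref{e:riccati},
\[
\bigl((j'_+)^{n-1}\bigr)'\le(n-1)\kappa(|y|)\Bigl(\frac{j'_+}j\Bigr)^{n-2}j^{n-1}\le C\kappa(|y|)\bigl(t^{2-n}+|y|^{2-n}\bigr)j^{n-1}.
\]
Let $I(\theta)$ be the integral of the right-hand side over $0<t<\tau(\theta)$. Lemma \ref{lem:riesz} says that $\int I\,d\theta\le Cb_0$. Moreover $(j'_+)^{n-1}\le1+I$, so $j^{n-1}\le(1+I)t^{n-1}$ and
\[
\frac{\vol(B_r(x))}{r^n}\le\frac1n\int\bigl(1+I(\theta)\bigr)\min\Bigl\{1,\frac{\tau(\theta)}r\Bigr\}^nd\theta.
\]
Letting $r\to\infty$, dominated convergence gives $n\beta\le|\mathcal R_x|+Cb_0$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:decay})]
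We use two classical results.
\begin{itemize}
\item[(a)] (Croke \cite[Theorem 11]{Cr}.) Let $\Omega$ be a compact domain with smooth boundary. Suppose that, at each interior point, the unit vectors whose geodesics minimize up to their first intersection with $\partial\Omega$ have measure at least $\omega$. Then $\mathrm{Area}(\partial\Omega)^n\ge c(n)\,\omega^{n+1}\mathrm{Vol}(\Omega)^{n-1}$.
\item[(b)] (See \cite[Chapters 3 and 4]{SC}.) Suppose that $M^n$ is complete, $n\ge3$, and $S_0\mathrm{Vol}(\Omega)^{(n-1)/n}\le\mathrm{Area}(\partial\Omega)$ for all such $\Omega$, with $S_0>0$. Then the heat kernel is at most $C(n,S_0)\,t^{-n/2}e^{-d(x,y)^2/(5t)}$.
\end{itemize}
If $\tilde b$ is small, Lemma \ref{lem:rays} shows that (a) applies with $\omega=n\beta/2$. Integrating the bound (b) in time, we find that $M$ is non-parabolic and that
\[
G(x,y)\le C(n,\beta)\,d(x,y)^{2-n}.
\]
Lemma \ref{lem:riesz} now gives $k_\infty\le C_1b_0$, with $C_1=C_1(n,\beta)$. Decrease $\tilde b$ so that $C_1\tilde b<1$, and apply Theorem \ref{th:main}.
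\end{proof}

\end{document}
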